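# Slow-Roll Inflation From The Moduli of A Gravitating Baby-Skyrme Brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive four-dimensional inflation from the six-dimensional Einstein–baby-Skyrme equations with full gravitational backreaction. Near the critical coupling at which a Skyrmion of degree $n$ closes the extra dimensions into a sphere, we obtain an explicit four-dimensional model for its moduli. We prove that every expanding flat cosmology of this model, on any finite time interval, is a limit of exact smooth bulk solutions. This holds for every degree $n\ge1$ and every smooth potential. The tilt of the hedgehog has decay constant $\sqrt{n-1}\,M_P/n$, and for $n=2$ its potential is computed to all orders in the tilt. A quartic bulk potential then gives exact solutions with arbitrarily many e-folds of slow-roll inflation, stabilized extra dimensions and a graceful exit. We also show that the previously proposed time-dependent hedgehog is excluded by an off-diagonal Einstein equation.

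## 1 Introduction

Inflation in theories with extra dimensions is usually studied in a four-dimensional effective theory, and few models come with solutions of the bulk equations. In six dimensions, the radion of a flux compactification has a de Sitter maximum which is too steep for slow roll [1], and scaling solutions are known with singular source branes [2]. Inflation with a stabilized radion was obtained in [3] by adding a separate bulk inflaton, on a round sphere whose symmetry makes the truncation consistent.

Skyrme branes [4,5] suggest that the soliton forming the brane could supply the inflaton itself. De Sitter baby-Skyrme branes with a static profile were found numerically in [6], but their inflation does not end. Fadhilla, Gunara, Suroso and Atmaja [7] proposed that a small time-dependent fluctuation of the degree-one profile acts as an inflaton with a quartic potential. They expanded the equations at one point of the extra dimensions and left the full bulk gravity as an open problem.

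Here we treat the full bulk problem. We start from the sigma-model compactifications of [8,9,10] and let their moduli move slowly, following Manton [11]. Without gravity, this approximation was justified by Stuart for vortices [12] and by Speight for lumps [13]. For gravitating lumps it was introduced formally by Speight and Strachan [14]. Our proof includes gravity, the expansion of three-space, the potential and the quasilinear Skyrme term. It estimates time derivatives first, an idea from the bounded derivative method [15].

## 2 Baby-Skyrme Brane

In units $8\pi\mathcal G=1$, and after renaming the couplings, the action of [7] is

$$
S=\int\!\sqrt{-g}\left[\frac R2-\frac\alpha2|\partial\phi|^2-\frac\lambda4F_{MN}F^{MN}-W(\phi)\right]d^6X,\qquad F_{MN}=\phi\cdot(\partial_M\phi\times\partial_N\phi).\tag{1}
$$

Here $\phi=(\phi^0,\phi^1,\phi^2)$ is a unit vector, $\alpha>0$, and $W$ includes the cosmological constant. The ansatz of [7] is

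$$
ds^2=f_1(z)\,ds^2_{\rm FLRW}+f_2(z)(dz^2+z^2d\zeta^2),\qquad \phi=(\cos\xi,\sin\xi\cos n\zeta,\sin\xi\sin n\zeta),
$$

with $\xi=\xi(t,z)$.

**Proposition.** For $\lambda\ge0$ and $n\neq0$, every smooth solution of this form has $\dot\xi=0$.

*Proof.* The metric is a warped product, so $R_{tz}=0$. The $tz$ Einstein equation, which is not imposed in [7], reads

$$
\left(\alpha+\frac{\lambda n^2\sin^2\xi}{f_2z^2}\right)\dot\xi\,\xi'=0 .
$$

On the open set where $\dot\xi\ne0$ we have $\xi'=0$, hence $\dot\xi'=0$. If $\dot\xi(t_0,\cdot)$ is nonzero somewhere, it is therefore a nonzero constant for all $z$. This contradicts regularity on the axis, which requires $\xi(t,0)\in\pi\mathbb Z$. ∎

The extra dimensions must therefore respond to the fluctuation. We take them to be a topological sphere $\Sigma$ and assume only the Euclidean symmetry of three-space:

$$
ds^2=e^{2\beta}d\mathbf x^2+e^{-6\beta}g,\qquad g=-N^2dt^2+h .\tag{2}
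$$

The fields $\beta,N,\phi$ and the metric $h$ depend on $t$ and on both coordinates of $\Sigma$. The bulk equations are equivalent to those of the three-dimensional action

$$
\int\!\sqrt{-g}\left[\frac R2-6|\partial\beta|^2-\frac\alpha2|\partial\phi|^2-\frac\lambda4e^{6\beta}F_{AB}F^{AB}-e^{-6\beta}W\right],\tag{3}
$$

namely

$$
\begin{aligned}
R_{AB}&=12\,\partial_A\beta\,\partial_B\beta+\alpha\,\partial_A\phi\cdot\partial_B\phi+\lambda e^{6\beta}\big(F_{AC}F_B{}^C-\tfrac12F_{CD}F^{CD}g_{AB}\big)+2e^{-6\beta}Wg_{AB},\\
\Box\beta&=\tfrac\lambda8e^{6\beta}F_{AB}F^{AB}-\tfrac12e^{-6\beta}W,\\
\alpha\nabla^A\partial_A\phi&=\lambda\nabla_A(e^{6\beta}F^{AB})\,\phi\times\partial_B\phi+\operatorname{grad}W .
\end{aligned}\tag{4}
$$

Derivatives of target vectors use the pulled-back connection. We work near critical coupling,

$$
\alpha=\frac{1-\varepsilon^2\gamma}{n},\qquad\lambda=\varepsilon^2\lambda_1,\qquad W=\varepsilon^2W_1 ,\tag{5}
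$$

with $\varepsilon$ small. Rescaling lengths by $\ell$ sends $(\lambda,W)$ to $(\ell^2\lambda,W/\ell^2)$, so the overall size of the solution is arbitrary.

Write $F\,dA$ for the pullback to $\Sigma$ of the target area form, so that $\int F\,dA=4\pi n$. Let $\mathcal K$ be the Gauss curvature of $h$. At $\varepsilon=0$ there are static solutions with constant $\beta,N$ and

$$
\phi\ \text{holomorphic},\qquad\mathcal K=F/n .\tag{6}
$$

Up to a diffeomorphism, $\phi$ is then a rational map $r=p_1/p_2$ of degree $n$ in a complex coordinate $z$. Since $F\,dA=\Delta\log(|p_1|^2+|p_2|^2)\,d^2z$, the metric is $h=\mathcal Ah_r$, where [9]

$$
h_r=c_r\,(|p_1|^2+|p_2|^2)^{-2/n}|dz|^2
$$

is smooth on $\Sigma$ and normalized to unit area. The moduli are the area $\mathcal A$ and a point of the orbifold $\mathcal M_n=\mathrm{Rat}_n/PSL_2(\mathbb C)$. Its dimension is $4n-4$, so a Skyrmion modulus requires $n\ge2$.

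## 3 Correspondence to Four-Dimensional Inflation

### 3.1 The Reduced Model

Using the metric $h_r$, define

$$
\mathcal W=\int W_1(r)\,dA,\qquad\mathcal S=\int F^2dA,\qquad
G(\dot r,\dot r)=\min_X\int\Big(|\widehat{\nabla X}|^2+\frac1n|\dot r+dr(X)|^2\Big)dA .\tag{7}
$$

Here $X$ ranges over vector fields on $\Sigma$, and a hat denotes the symmetric trace-free part. The quadratic form in $X$ is elliptic and has no kernel, so the minimizer is unique and smooth. The minimum vanishes only along $PSL_2(\mathbb C)$ orbits. Thus $G$ is a Riemannian metric on $\mathcal M_n$.

The four-dimensional model, in units $M_P=1$, is

$$
\mathcal L_4=\frac R2-\frac12(\partial\chi)^2-\frac12G(\partial r,\partial r)-U,\qquad
U=\mathcal We^{-\chi}-4\pi\gamma e^{-2\chi}+\frac{\lambda_1}2\mathcal Se^{-3\chi},\tag{8}
$$

where $e^\chi$ is the physical area of the extra dimensions.

Take a spatially flat homogeneous solution $(a,\chi,r)$ of (8), with cosmic time $t_E$, and put $ds=a^{-3}dt_E$. We associate with it the *reference path*

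$$
e^\beta=ae^{-\chi/2},\qquad N=\mathcal A=a^6e^{-2\chi},\qquad(h,\phi)=\Psi_s^*(\mathcal Ah_r,\,r).\tag{9}
$$

Here $\Psi_s$ is the flow of the minimizer $X$ in (7) for the velocity $\partial_sr$.

**Theorem 1.** Fix $n\ge1$, real $\gamma,\lambda_1$, and a smooth function $W_1$ on $S^2$. Consider any spatially flat homogeneous solution of (8) on $0\le s\le T$ with initial Hubble rate $H\neq0$. For all sufficiently small $\varepsilon$, the six-dimensional equations with couplings (5) have an exact smooth solution (2) of degree $n$ on $0\le t\le T/\varepsilon$ with the following properties.

1. As functions of $s=\varepsilon t$, the fields $(h,N,\beta,\phi)$ converge to (9) in $C^1([0,T];C^4(\Sigma))$ as $\varepsilon\to0$.
2. The antiholomorphic part of $d\phi$ and the gradients of $\beta$ and $N$ on $\Sigma$ are $O(\varepsilon^2)$.
3. Let $\log a_\varepsilon$ be the average of $\frac12\log N-2\beta$ with weight $dA/N$. Then $a_\varepsilon\to a$ in $C^2([0,T])$.

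The proof is given in Section 4. By property 3, the number of e-folds, the Hubble rate and the slow-roll parameter $\epsilon_H=-\dot H/H^2$ all converge for an expanding solution.

### 3.2 The Inflaton and Its Potential

The inflaton will be the angle $\theta$ between the $\phi^0$ direction and the axis of a rotated hedgehog $r=z^n$. We first compute its kinetic term for $n\ge2$.

Put $z^n=e^w$, $w=x+iy$ and $\kappa=2/n$. Then $h_r\propto\operatorname{sech}^\kappa\!x\,|dw|^2$, the target metric is $\operatorname{sech}^2\!x\,|dw|^2$, and a tilt at unit rate is $\dot w=\cosh w$. With $\Xi=\cosh w+X^w$, the integrand in (7) is

$$
2|\partial_{\bar w}\Xi|^2+\tfrac\kappa2\operatorname{sech}^2\!x\,|\Xi|^2 .
$$

Fourier modes in $y$ decouple, so the minimizer has the form $\Xi=\frac12e^wg(x)+\frac12e^{-w}g(-x)$. This gives

$$
G_{\theta\theta}=\frac1{4J_\kappa}\int m\,(g'^2+\kappa\operatorname{sech}^2\!x\,g^2)\,dx,\qquad m=e^{2x}\operatorname{sech}^\kappa\!x,\qquad J_\kappa=\int\operatorname{sech}^\kappa\!x\,dx .
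$$

The Euler–Lagrange equation $(mg')'=\kappa\operatorname{sech}^2\!x\,mg$ is solved by

$$
g=\frac{2-\kappa}{m}\int_{-\infty}^xm .
$$

This function tends to a constant at $-\infty$ and equals $1+O(e^{-(2-\kappa)x})$ at $+\infty$. The corresponding $X$ is Lipschitz at both poles, so it is the minimizer. Integrating by parts,

$$
4J_\kappa G_{\theta\theta}=\lim_{x\to\infty}mg'=\kappa\int\operatorname{sech}^2\!x\,mg\,dx=\kappa(2-\kappa)\int m\,(1-\tanh x)\,dx=\kappa(2-\kappa)J_\kappa .
$$

The decay constant, including backreaction, is therefore

$$
f^2=G_{\theta\theta}M_P^2=\frac{n-1}{n^2}\,M_P^2 .\tag{10}
$$

From now on let $n=2$, and choose

$$
\gamma=\frac1{2\pi},\qquad\lambda_1=\frac1{4\pi^4},\qquad W_1=1+\mu V(\phi^0),\qquad\mu>0.\tag{11}
$$

A point of $\mathcal M_2$ is determined by the two distinct branch values of $r$, and the hedgehogs are the antipodal pairs. They form the fixed set of the map $\phi\to-\phi$, $z\to\bar z$. For even $V$ this map is a symmetry of (8), so the hedgehogs form an invariant submanifold. Rotational symmetry about the $\phi^0$ axis then allows motion in $\theta$ alone.

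The hedgehog area element is proportional to $\operatorname{sech}x\,dx\,dy=d\vartheta\,dy$, where $\vartheta$ is the target polar angle about the hedgehog axis. The average of the Legendre polynomial $P_l(\phi^0)$ over $y$ is $P_l(\cos\theta)P_l(\cos\vartheta)$, and $\frac1\pi\int_0^\pi P_l(\cos\vartheta)\,d\vartheta=P_l(0)^2$. Hence $\mathcal W=1+\mu\mathcal V(\theta)$, with

$$
V=\sum_lV_lP_l(\phi^0)\quad\longmapsto\quad\mathcal V=\sum_lP_l(0)^2\,V_lP_l(\cos\theta).\tag{12}
$$

Since $P_l(0)\ne0$ for even $l$, this map is a bijection on even polynomials.

Next we compute $\mathcal S$, including the directions transverse to the hedgehogs. By a target rotation and a Möbius change of $z$, any degree-two map can be brought to

$$
p_1=z^2\cosh\rho+\sinh\rho,\qquad p_2=z^2\sinh\rho+\cosh\rho .
$$

With $\sigma=\sinh2\rho$, substitution in (7) gives $\mathcal S=I_1I_3$, where

$$
I_j=\int_{\mathbb R}\!dx\int_0^{4\pi}\!\frac{dy}{(\sqrt{1+\sigma^2}\cosh x+\sigma\cos y)^j}=4\pi J_j\Big[1+\frac{j(j-2)}4\sigma^2+O(\sigma^4)\Big].
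$$

The expansion uses $J_{j+2}=jJ_j/(j+1)$. Thus $\mathcal S=8\pi^4(1+\sigma^2/2+\dots)$. At $\mu=0$ we have $U=\chi^2+\sigma^2/2+\dots$, so the radion and both shape moduli are massive. On the hedgehogs, (8) becomes

$$
\mathcal L_4=\frac R2-\frac12(\partial\chi)^2-\frac18(\partial\theta)^2-e^{-\chi}\big[(1-e^{-\chi})^2+\mu\mathcal V(\theta)\big].\tag{13}
$$

### 3.3 Slow Roll and The Exit

**Theorem 2.** Let $\mathcal V\ge0$ be any even polynomial in $\cos\theta$, and define $V$ by (12). Every expanding flat cosmology of

$$
\mathcal L=\frac R2-\frac18(\partial\theta)^2-\mu\mathcal V(\theta),\tag{14}
$$

on a fixed finite interval of $\sqrt\mu\,t_E$, is approximated to any accuracy by exact degree-two solutions of (1), on taking first $\mu$ and then $\varepsilon$ small. The area of the extra dimensions stays arbitrarily close to a constant.

In particular, let

$$
V=\frac{32}{3}(\phi^0)^2-\frac{64}{9}(\phi^0)^4-\frac53 .\tag{15}
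$$

For any $N_e$ and any $\epsilon_*>0$, there are $\mu$, $\varepsilon$ and an exact solution with at least $N_e$ e-folds during which $|\epsilon_H|<\epsilon_*$. This phase is followed by the end of inflation and by any prescribed number of damped oscillations of $\theta$.

*Proof.* By Theorem 1 it suffices to work with (13). Start with $\chi=\dot\chi=0$. The energy $3H^2$ is $O(\mu)$ and decreases, so $\chi$ stays in its well and $\chi,\dot\theta=O(\sqrt\mu)$. The quantity

$$
\mathcal E=\tfrac12\dot\chi^2+e^{-\chi}(1-e^{-\chi})^2+\mu(e^{-\chi}-1)\mathcal V
$$

vanishes initially and obeys $\dot{\mathcal E}=-3H\dot\chi^2+\mu(e^{-\chi}-1)\mathcal V_\theta\dot\theta$. Over a time $O(\mu^{-1/2})$ this gives

$$
\sup(\chi^2+\dot\chi^2)\le C\mu\sup|\chi|,
$$

so $\chi,\dot\chi=O(\mu)$. In the time $\sqrt\mu\,t_E$, the evolution equations for $\theta$ and $H/\sqrt\mu$ then differ from those of (14) by $O(\mu)$. Gronwall's inequality proves the first statement.

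For (15), formula (12) gives $\mathcal V=1-\sin^4\theta$, a quartic hilltop [16]. With a prime denoting $d/d\log a$, the equations of (14) are

$$
\theta''=(3-\epsilon_H)(u-\theta'),\qquad\epsilon_H=\theta'^2/8,\qquad u=-4\mathcal V_\theta/\mathcal V=16\theta^3+O(\theta^5).
$$

Fix a small $\theta_1$, so that $0<u_\theta\le50\theta_1^2$ on $(0,\theta_1]$. Start at $0<\theta_0<\theta_1$ with $\theta'=u$. The ratio $\varrho=\theta'/u$ satisfies

$$
\varrho'=(3-\epsilon_H)(1-\varrho)-\varrho^2u_\theta .
$$

The interval $1-25\theta_1^2\le\varrho\le1$ is therefore invariant while $\theta\le\theta_1$. During this phase $\epsilon_H=O(\theta_1^6)$ and $\epsilon_H'/\epsilon_H=O(\theta_1^2)$. It lasts at least $\int_{\theta_0}^{\theta_1}d\theta/u$ e-folds, which grows like $1/(32\theta_0^2)$ as $\theta_0\to0$.

The initial energy is $\mu(1-\theta_0^4+O(\theta_0^6))<\mu$, so $\theta$ is trapped in $(0,\pi)$. By LaSalle's principle, $\theta\to\pi/2$ and $H\to0$. The minimum is nondegenerate and the friction tends to zero, so $\theta$ crosses $\pi/2$ infinitely often. At each crossing $\mathcal V=0$ and $\epsilon_H=3$. We apply the first statement on an interval containing the required number of crossings. ∎

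Theorem 1 also covers the pion-mass potential of [7], which is $V=-\phi^0$ up to a constant. For the family in Section 3.2, the area average of $\phi$ is $\frac\sigma2\mathbf d+O(\sigma^3)$, with $\mathbf d$ a unit vector normal to the hedgehog axis. Minimizing $U$ over the heavy fields gives $-\frac18\mu^2\sin^2\theta+O(\mu^3)$. After the vacuum energy is set to zero, this is the natural inflation potential [17] with $f=M_P/2$. Its hilltop has $M_P^2U_{\theta\theta}/(f^2U)=-8$, which is too steep for slow roll.

## 4 Full Bulk Dynamics

We now prove Theorem 1. We use harmonic time, $\Box t=0$, which means that $dA/N$ is independent of $t$.

### 4.1 Equations for The Fluctuations

Let $\nu=N^{-1}\partial_t$ be the unit normal and $D$ the tangential part of $\nabla_\nu$. In this section $\nabla$ and $d$ act along $\Sigma$, unless they carry an index $A$ or $B$. Split $d\phi=q+v$ into its complex-linear and antilinear parts, and let $\Pi$ be the projection onto the latter. Then

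$$
F=\tfrac12(|q|^2-|v|^2),\qquad\operatorname{div}q=\operatorname{div}v .
$$

Define the velocities $Z=(P,K,B)$ and the defects $Y=(v,\eta,b)$ by

$$
P=\nu\phi,\qquad K=\frac{\partial_th}{2N},\qquad B=\nu\beta,\qquad\eta=d\log N,\qquad b=d\beta .
$$

With $\tau=\operatorname{tr}K$, the gauge condition is $\nu\log N=\tau$. Commuting derivatives gives

$$
\begin{aligned}
D\,d\phi&=\nabla P+\eta\otimes P-d\phi\circ K,&\qquad Dv&=\Pi(\nabla P+\eta\otimes P)-q\circ\hat K-\tfrac12\tau v,\\
D\eta&=d\tau+\tau\eta-K\eta,& Db&=dB+B\eta-Kb .
\end{aligned}\tag{16}
$$

The evolution equations are

$$
\begin{aligned}
DP&=2\operatorname{div}v+d\phi(\eta)-\tau P-\varepsilon^2\Phi,& DB&=\operatorname{div}b+\eta\cdot b-\tau B-\Box\beta,\\
D\hat K&=(\nabla\eta+\eta\otimes\eta+\mathrm{Ric})^{\wedge}-\tau\hat K,&\quad D\tau&=\operatorname{div}\eta+|\eta|^2-|K|^2-\mathrm{Ric}(\nu,\nu),
\end{aligned}\tag{17}
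$$

where $\mathrm{Ric}$ and $\Box\beta$ are given by (4). The Skyrme and potential forces are contained in

$$
\Phi=\mathsf A^{AB}\nabla_A\partial_B\phi+\mathsf B .
$$

The coefficients are smooth functions of $\phi,\beta$ and their first derivatives. Each $\mathsf A^{AB}=\mathsf A^{BA}$ is a symmetric endomorphism, since it comes from the Hessian of the Lagrangian. The constraints are

$$
\operatorname{div}K-d\tau=\mathrm{Ric}(\nu,\cdot),\qquad\mathcal K=T_{\nu\nu}+\tfrac12|\hat K|^2-\tfrac14\tau^2 ,\tag{18}
$$

where $T_{\nu\nu}$ is the energy density of (3).

Using the first constraint in the equation for $\eta$, the system takes the form

$$
DZ=-\mathcal D^*Y+Q_1-\varepsilon^2(\Phi,0,0),\qquad DY=\mathcal DZ+Q_2,\tag{19}
$$

with

$$
\begin{aligned}
\mathcal DZ&=\big(\Pi\nabla P-q\circ\hat K,\ \operatorname{div}K-\alpha P\cdot q,\ dB\big),\\
-\mathcal D^*Y&=\big(2\operatorname{div}v+q(\eta),\ \nabla_{(a}\eta_{b)}+2\alpha\,q_{(a}\cdot v_{b)},\ \operatorname{div}b\big).
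\end{aligned}
$$

Integration by parts shows that these operators are adjoint for the norms

$$
\int(\alpha|P|^2+|K|^2+B^2)\,dA,\qquad\int(2\alpha|v|^2+|\eta|^2+|b|^2)\,dA .
$$

Each $Q_i$ is a quadratic expression in $(Z,Y)$ plus $\varepsilon^2$ times a smooth function of $(\phi,\beta,q,Z,Y)$. It contains no derivatives of these variables.

In three dimensions the Ricci tensor determines the curvature. For any tensor $\Theta$ we therefore have, with $*$ denoting contractions,

$$
[D,\nabla]\Theta=\eta\otimes D\Theta+K*\nabla\Theta+\big(\mathrm{Ric}(\nu,\cdot)+K*\eta+P*d\phi\big)*\Theta.\tag{20}
$$

### 4.2 Localization Near The Moduli Space

Fix $k=8$ and write $\|\cdot\|$ for the $L^2$ norm on a slice. Set

$$
\|\Theta\|_m=\sum_{i+j\le m}\|\nabla^iD^j\Theta\|,\qquad M=\varepsilon^{-2}\big(\|Y\|_k+\|DZ\|_{k-1}\big).
$$

**Lemma.** Consider a smooth solution on $[0,t_*]$, with $t_*\le T/\varepsilon$, whose initial metric is uniformly equivalent to a fixed metric. Suppose that

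$$
|q|+|\beta|+|\log N|+\varepsilon^{-1}|Z|\le L,\qquad M\le\varepsilon^{-1/2}.\tag{21}
$$

Then, for small $\varepsilon$, $M(t)\le C(1+M(0))$, where $C$ is independent of $\varepsilon$ and $t_*$.

*Proof.* **Step 1: background bounds.** Since $|K|\le L\varepsilon$, the metrics $h(t)$ are uniformly equivalent. The scalar Sobolev and Poincaré constants are therefore uniform. Kato's inequality transfers the Sobolev and product estimates to tensors.

The following operators are elliptic, or overdetermined elliptic:

$$
q\mapsto\operatorname{div}q,\qquad Z\mapsto(\Pi\nabla P,\operatorname{div}K,d\tau,dB).
$$

Their $H^{m+1}$ estimates follow by commuting derivatives and integrating by parts. They require only the $L^\infty\cap H^{m-1}$ norms of the curvatures $\mathcal K$ and $F$, which are algebraic in the unknowns by (18). Induction on $m$, using $\operatorname{div}q=\operatorname{div}v$, (16), (19) and (21), gives $\|q\|_{H^k}\le C$ and $\|Z\|_{H^k}\le C\varepsilon$. Differentiating the first equation of (16) in time, with the help of (20), we obtain

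$$
\|q\|_k\le C,\qquad\|Z\|_k+\|Dq\|_{k-1}\le C\varepsilon,\qquad\|D^2q\|_{k-2}\le C\varepsilon^2(1+M).\tag{22}
$$

In particular, the coefficients in (20) are $O(\varepsilon)$. For $0\le j<k$ it follows that

$$
D^{j+1}Z=-\mathcal D^*D^jY+O(\varepsilon^2),\qquad D^{j+1}Y=\mathcal DD^jZ+O(\varepsilon^2)\qquad\text{in }H^{k-1-j}.\tag{23}
$$

**Step 2: the highest time derivative controls $M$.** Let $E^2=\|D^kZ\|^2+\|D^kY\|^2$. We claim that

$$
\varepsilon^2M\le C(E+\varepsilon^2).\tag{24}
$$

For any one-form $\eta$ and any antilinear $v$, the Bochner identities are

$$
\int\big(|\nabla\eta|^2+\mathcal K|\eta|^2\big)=\|\operatorname{div}\eta\|^2+\|\operatorname{curl}\eta\|^2,\qquad
\int\big(|\nabla v|^2+(\mathcal K+F)|v|^2\big)=2\|\operatorname{div}v\|^2 .
$$

Here $\mathcal K=\alpha F+O(\varepsilon^2)$, $-C\varepsilon^2\le F\le C$ and $\int F\,dA=4\pi n$. By the Kato and Poincaré inequalities, both left sides control the full $H^1$ norm.

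The first equation of (23) controls $\operatorname{div}D^j\eta$ through the trace of its $K$ component, since $q_{(a}\cdot v_{b)}$ is trace-free. It controls $\operatorname{div}D^jb$ through its $B$ component. The curls are $O(\varepsilon^2)$ by (20), because $\eta$ and $b$ are exact. The $P$ component then controls $\operatorname{div}D^jv$. Hence

$$
\|D^{j-1}Y\|_{H^{m+1}}\le C\big(\|D^jZ\|_{H^m}+\varepsilon^2\big),\qquad j\ge1,\quad j+m\le k .\tag{25}
$$

For $1\le j<k$, the two equations of (23) and adjointness give

$$
\|D^jZ\|^2=-\langle D^{j+1}Y+O(\varepsilon^2),\,D^{j-1}Y\rangle+O(\varepsilon^2)\|D^jZ\| .
$$

Together with (25), this yields $\|D^jZ\|\le C(\|D^{j+1}Y\|+\varepsilon^2)$. Descending from $j=k$, we bound all $\|D^jY\|$ with $j\ge0$ and all $\|D^jZ\|$ with $j\ge1$ by $C(E+\varepsilon^2)$.

The elliptic system for $Z$, differentiated in time, also gives

$$
\|D^jZ\|_{H^{m+1}}\le C\big(\|D^{j+1}Y\|_{H^m}+\|D^jZ\|_{H^m}+\varepsilon^2\big),\qquad j+m<k .
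$$

Induction on $m$, using this inequality and (25), proves (24).

**Step 3: the energy estimate.** Apply $D^k$ to (19). By (22), a time derivative of $\phi,\beta$ or $q$ is $O(\varepsilon)$, while a time derivative of $Z,Y$ or $Dq$ is $O(\varepsilon^2(1+M))$.

Every term in $D^kQ_i$, $[D^k,\mathcal D]Z$ and $[D^k,\mathcal D^*]Y$ is a product of size $O(\varepsilon^2)$ with at least one further time derivative on one of its factors. No factor carries more than $k$ derivatives of $(q,Z,Y)$. These terms are therefore $O(\varepsilon^3(1+M))$ in $L^2$. The terms containing $\mathcal D$ and $\mathcal D^*$ cancel in the energy identity, apart from an error proportional to $dN$. Thus

$$
\frac{dE^2}{dt}=-2\alpha\varepsilon^2\int N\,D^kP\cdot D^k\Phi\,dA+O\big(\varepsilon E^2+\varepsilon^3(1+M)E\big).
$$

The remaining term contains one derivative too many, and we use the symmetry of $\mathsf A$ to handle it. Put $\psi=D^{k-1}P$, so that $\|\psi\|_1\le C\varepsilon^2M$. In an orthonormal frame, (16), (20) and (22) give

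$$
D^k\Phi=\mathsf A^{00}D^2\psi+2\mathsf A^{0a}\nabla_aD\psi+\mathsf A^{ab}\nabla_a\nabla_b\psi+O_{L^2}(\varepsilon).
$$

Integrating by parts,

$$
2\int N\,D\psi\cdot D^k\Phi\,dA=\frac{dI}{dt}+O(\|\psi\|_1^2+\varepsilon E),\qquad
I=\int\big(D\psi\cdot\mathsf A^{00}D\psi-\nabla_a\psi\cdot\mathsf A^{ab}\nabla_b\psi\big)dA .
$$

By (24), $\tilde E=E^2+\alpha\varepsilon^2I+\varepsilon^4$ is comparable to $E^2+\varepsilon^4$ and satisfies $d\tilde E/dt\le C\varepsilon\tilde E$. Gronwall's inequality on $t\le T/\varepsilon$, followed by (24), completes the proof. ∎

### 4.3 Exact Solutions and Their Slow Limit

**Initial data.** Let $h_0$ and $(P_0,\hat K_0,\tau_0,B_0)$ be the initial metric and velocities of the reference path, with velocities computed in the time $s$. The minimization in (7) says precisely that

$$
\operatorname{div}_0\hat K_0=\frac1nP_0\cdot d\phi .\tag{26}
$$

Keep the initial $\phi,\beta,N$ of the reference path. For a constant $c$ and a function $\omega$ of mean zero, set

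$$
h=e^{2\omega}h_0,\qquad\hat K_{ab}=\varepsilon\hat K_{0,ab},\qquad\tau=\varepsilon(\tau_0+6c),\qquad B=\varepsilon(B_0+c),
$$

$$
(\alpha+\lambda e^{6\beta}F)P=\frac\varepsilon ne^{-2\omega}P_0 .
$$

For holomorphic $\phi$ and constant $\beta$ we have $\mathrm{Ric}(\nu,\cdot)=(\alpha+\lambda e^{6\beta}F)P\cdot d\phi$. Also $\operatorname{div}\hat K=\varepsilon e^{-2\omega}\operatorname{div}_0\hat K_0$. The momentum constraint therefore holds exactly.

The Hamiltonian constraint becomes

$$
-\Delta_0\omega=\varepsilon^2\Gamma(\cdot,\omega,c,\varepsilon^2),
$$

with $\Gamma$ smooth and free of derivatives of $\omega$. At $\omega=c=\varepsilon=0$, the condition $\int\Gamma\,dA_0=0$ is the Friedmann equation of (8), and

$$
\partial_c\int\Gamma\,dA_0=\mathcal A(12B_0-3\tau_0)=-6\,\partial_s\log a\ne0 .
$$

The implicit function theorem, applied to the mean-zero part of the equation and to $\int\Gamma\,dA_0=0$, gives a smooth solution with $\omega,c=O(\varepsilon^2)$.

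These data have $Y=0$. They also have $\mathcal DZ=O(\varepsilon^3)$, by (26) and because $v$ vanishes along the reference path. Computing successive time derivatives from (19) gives $M(0)\le C$.

**Existence and compactness.** In wave coordinates, (4) is a quasilinear second-order system with symmetric principal coefficients. Under (21) these are close to those of the wave operator. The standard local theory [18] gives a smooth solution, which extends as long as the geometry is nondegenerate and the data on the slices stay bounded in $H^6$.

Choose $L$ to exceed by one the maximum of $|q|+|\beta|+|\log N|+|Z|$ on the reference path. Let $[0,T_\varepsilon/\varepsilon]$, with $T_\varepsilon\le T$, be the largest interval on which the solution satisfies (21). The Lemma gives $M\le C$ there, so the second bound in (21) is never reached. By (22), the solution cannot break down on this interval.

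As functions of $s=\varepsilon t$, the fields and their first derivatives in $s$ are bounded in $H^8(\Sigma)$. Their second derivatives are bounded in $H^7(\Sigma)$. The covariant norms are equivalent to fixed ones, since the $s$ derivative of the connection is a combination of components of $\nabla(NK/\varepsilon)$.

Pass to a sequence with $T_\varepsilon\to T_*$. By Arzelà–Ascoli, a subsequence converges in $C^1([0,T'];C^4)$ for every $T'<T_*$. Since $Y,DY=O(\varepsilon^2)$, equations (16) and (18) show that the limit satisfies (6) and (26) at every time, with $N,\beta,\tau$ constant on $\Sigma$.

**Identification of the limit.** Up to boundary terms, the action (3) is $S_0+S_1$, where

$$
S_0=\int dt\int N\big(\mathcal K-F/n-\alpha|v|^2-6|b|^2\big)dA .
$$

The functional $\varepsilon^{-1}S_1$ converges along the subsequence, together with its first variation, to

$$
S_{\lim}=\int ds\int N\Big[\tfrac12|\hat K|^2-\tfrac14\tau^2+6B^2+\frac{|P|^2}{2n}+\frac{\gamma F}n-\frac{\lambda_1}2e^{6\beta}F^2-e^{-6\beta}W_1\Big]dA ,
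$$

in which the velocities refer to $s$.

Take a compactly supported variation of the limit that preserves (6), with $\delta N,\delta\beta$ constant on $\Sigma$. Apply it to the exact solutions, projecting $\delta\phi$ onto the tangent space at $\phi$. By Gauss–Bonnet, $\int(\mathcal K-F/n)\,dA=0$ for every configuration. Writing $\bar N$ for the mean of $N$, we get

$$
\varepsilon^{-1}\delta S_0=\int ds\int\Big(\frac{N-\bar N}{\varepsilon^2}\,\delta\big[(\mathcal K-F/n)dA\big]-2\alpha N\frac v{\varepsilon^2}\cdot\delta v\,dA\Big)+O(\varepsilon^2).
$$

The two quotients are bounded by the Lemma. The variations multiplying them tend to zero, because (6) is preserved at the limit. Since $\delta(S_0+S_1)=0$, the limit is stationary for $S_{\lim}$ under all such variations.

By uniformization with parameters [19], the limit has the form $(h,\phi)=\Psi_s^*(\mathcal Ah_r,r)$ for some flow with generator $X$. On paths of this form, $S_{\lim}$ equals

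$$
\int ds\left[\frac{\mathcal A}N\Big(-\frac{(\partial_s\mathcal A)^2}{4\mathcal A^2}+6(\partial_s\beta)^2+\frac12G(\partial_sr,\partial_sr)\Big)-N\Big(e^{-6\beta}\mathcal A\mathcal W-4\pi\gamma+\frac{\lambda_1e^{6\beta}\mathcal S}{2\mathcal A}\Big)\right]\tag{27}
$$

plus two remainders. One is quadratic in the nonconstant part of $\tau$. The other is quadratic in the difference between $X$ and the minimizer in (7). Both arguments vanish at the limit, the second by (26). The limit is therefore stationary for (27).

Now put $\chi=\log\mathcal A-6\beta$, $a=e^{\beta+\chi/2}$ and $dt_E=Ne^{\chi/2-3\beta}ds$. Then (27) becomes

$$
\int dt_E\,a^3\Big[-3H^2+\tfrac12\dot\chi^2+\tfrac12G(\dot r,\dot r)-U\Big],
$$

which is the cosmological action of (8). The gauge condition gives $N=\mathcal A$, and the initial data are those of the reference path. Uniqueness for ordinary differential equations, applied in local charts of $\mathcal M_n$, shows that the limit is the reference path.

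**Completion of the proof.** Suppose that $T_\varepsilon<T$ along the sequence. Then the first bound in (21) is attained at $s=T_\varepsilon$. Its left side is uniformly Lipschitz in $s$, and its limit is at most $L-1$ at $s=0$ and on $[0,T_*)$. This is a contradiction. Hence $T_\varepsilon=T$ for small $\varepsilon$. Every subsequential limit is the same, which proves properties 1 and 2.

Finally, (17) and the gauge condition give the exact identities

$$
\partial_t^2\int\beta\,\frac{dA}N=-\int N\,\Box\beta\,dA,\qquad
\partial_t^2\int\log N\,\frac{dA}N=\int N\big(\tau^2-|K|^2-\mathrm{Ric}(\nu,\nu)\big)dA .
$$

By (4) and property 1, the right sides divided by $\varepsilon^2$ converge uniformly. This proves property 3. ∎

## 5 Conclusion and Remarks

A baby-Skyrme brane can supply its own inflaton in exact solutions of the six-dimensional equations. The profile fluctuation of [7] is excluded for $\lambda\ge0$, but the orientation of a degree-two Skyrmion plays the intended role. Its kinetic term and potential are given by (10) and (12), with no expansion in the amplitude. The same Skyrmion compactifies and stabilizes the extra dimensions. The Hubble rate, radion mass and Kaluza–Klein scale are of order $\varepsilon\sqrt\mu$, $\varepsilon$ and $1$, respectively.

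In the limit considered here, the Skyrme coupling enters only through $U$ and adds no damping of the kind suggested in [7]. Its sign is also fixed. At a point with $U=U_\chi=0$ one has $U_{\chi\chi}=\lambda_1\mathcal Se^{-3\chi}$, so a Minkowski vacuum with a massive radion requires $\lambda>0$.

The construction needs compact extra dimensions and a coupling close to $1/n$. The flat hilltop and the vanishing vacuum energy are tuned. The time interval is arbitrary but finite, and the admissible $\varepsilon$ depends on it. Inhomogeneous perturbations in three-space, and reheating into other matter fields, are not covered by the theorems.
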